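\documentclass[11pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conc}[thm]{Conclusion}

\newcommand{\fpbar}{\overline{\mathbb F}_p}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\OF}{\mathcal O_F}
\newcommand{\ind}{\mathrm{ind}^G_{KZ}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ImT}{\mathrm{Im}(T)}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\el}[2]{\langle #1\rangle_{#2}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[On the $I(1)$-invariants of the universal supersingular module]{On the pro-$p$ Iwahori invariants of the universal supersingular module of $\mathrm{GL}_2(F)$: a short proof}
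\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a $p$-adic field $F$ and a generic weight $\sigma$, a theorem of Hendel gives a basis for the pro-$p$ Iwahori invariants of the universal supersingular representation $\ind\sigma/(T)$ of $\mathrm{GL}_2(F)$. We give a short, self-contained proof which includes the earlier cases of Breuil and Schein. The part of $\ind\sigma$ of a given radius is viewed as a space of functions on $\OF$, in such a way that the outward part of $T$ is an inclusion. The invariants are then found by differentiating in the last digit.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an odd prime $p$ and a finite extension $F$ of $\Qp$, with ring of integers $\OF$, uniformizer $\pi$, ramification index $e$ and residue field $\Fq$, where $q=p^f$. Put $G=\mathrm{GL}_2(F)$ and $K=\mathrm{GL}_2(\OF)$, and write $Z$ for the center of $G$ and $I(1)\subset I\subset K$ for the pro-$p$ Iwahori and Iwahori subgroups.

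Barthel and Livn\'e \cite{BL} showed that for an irreducible $\fpbar$-representation $\sigma$ of $KZ$, the endomorphisms of $\ind\sigma$ are the polynomials in one Hecke operator $T$. Up to twist, the supersingular representations of $G$ are the irreducible quotients of the modules $\ind\sigma/(T)$. Every non-zero subrepresentation of such a module contains a non-zero $I(1)$-invariant, so it is natural to begin its study with these invariants. They were computed by Breuil \cite{B} for $F=\Qp$, where the answer implies irreducibility. For generic $\sigma$ they were then computed by Schein \cite{Sc} for totally ramified $F$, and by Hendel \cite{H} for all $F$.

This article gives a new proof of Hendel's theorem \cite[Theorem 1.2]{H}. The proof in \cite{H} quotes \cite{B} and \cite{Sc} for $f=1$. For $f>1$ it checks invariance on three families of generators of $I(1)$, removes the dependence of the unknown coefficients on the $\pi$-adic digits by two inductions, and expands the Witt addition polynomial. The proof below needs none of these steps, and starts from the definition of $T$. We do not discuss the quotients of $\ind\sigma/(T)$ which are constructed as an application in \cite[Section 4]{H}.

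\subsection{Overview and main result}
Let $\sigma=\det^\omega\otimes\bigotimes_{j=0}^{f-1}\mathrm{Sym}_j^{r_j}\fpbar^2$, where the $j$-th factor is twisted by the $j$-th power of Frobenius, and let $\pi\in Z$ act trivially. Put $r=\sum_j r_jp^j$. We write the variables of the $j$-th factor as $x_j=x^{p^j}$ and $y_j=y^{p^j}$, so that for instance $\bigotimes_j x_j^{r_j}=x^r$. Every $z\in\OF$ has a Teichm\"uller expansion $z=\sum_{n\ge0}[z_n]\pi^n$ with digits $z_n\in\Fq\subset\fpbar$. Let $I_n$ be the set of $z$ with $z_m=0$ for all $m\geq n$, and put
\[
g_{n,z}=\mat{\pi^n}{z}{0}{1},\qquad \alpha=\mat{1}{0}{0}{\pi},\qquad \beta=\mat{0}{1}{\pi}{0}.
\]

\begin{defn}
For $n\geq1$, $0\le k\le q-1$ and $0\le l\le f-1$, consider in $\ind\sigma$ the elements
\[
s_n^k=\sum_{\mu\in I_n}g_{n,\mu}\otimes\mu_{n-1}^kx^r,\qquad
t_n^l=\sum_{\mu\in I_n}g_{n,\mu}\otimes x^{r-p^l}y^{p^l},
\]
and the sets
\[
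\mathcal S_m=\{s_n^{p^l(r_l+1)},\ \beta s_n^{p^l(r_l+1)}\}_{n\ge m,\ 0\le l<f},\qquad
\mathcal T_m=\{t_n^l,\ \beta t_n^l\}_{n\ge m,\ 0\le l<f}.
\]
\end{defn}

\begin{thm}[Breuil, Schein, Hendel]\label{thm:intro}
Suppose that $2<r_j<p-3$ for all $j$. Then the following set maps to a basis of $(\ind\sigma/(T))^{I(1)}$ consisting of $I$-eigenvectors:
\begin{align*}
&\{\Id\otimes x^r,\alpha\otimes y^r\} &&\text{if } e=1,\ f=1,\\
&\{\Id\otimes x^r,\alpha\otimes y^r\}\cup\mathcal S_2\cup\mathcal T_1 &&\text{if } e>1,\ f=1,\\
&\{\Id\otimes x^r,\alpha\otimes y^r\}\cup\mathcal S_1 &&\text{if } e=1,\ f>1,\\
&\{\Id\otimes x^r,\alpha\otimes y^r\}\cup\mathcal S_1\cup\mathcal T_1 &&\text{if } e>1,\ f>1.
\end{align*}
\end{thm}

\begin{proof}[Outline of the proof]
This is Theorem \ref{thm:main} below. On either half of the Bruhat--Tits tree, the elements of radius $n$ form a space $P_n$ of polynomials in the digits $z_0,\dots,z_n$. The group $I(1)$ acts by substitution, and the outward part of $T$ is the inclusion $P_{n-1}\subset P_n$ (Proposition \ref{prop:model}). The outermost term of an invariant is therefore a function $\varphi\in P_n$ whose differences $\varphi(z+b)-\varphi(z)$ all lie in $P_{n-1}$. Two applications of Lemma \ref{lem:key} leave only the monomials $z_n^{p^l}$ and $z_{n-1}^{p^l(r_l+1)}$, which correspond to $t_n^l$ and $s_n^{p^l(r_l+1)}$. Those that are listed in the theorem are invariant by the binomial formula (Proposition \ref{prop:inv}), and the others are excluded by Lemmas \ref{lem:e1} and \ref{lem:f1}.
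\end{proof}

As in \cite{H}, it follows that $\mathrm{End}_G(\ind\sigma/(T))=\fpbar$ (Conclusion \ref{conc:end}).

The closest later work uses the Iwahori--Hecke model of Anandavardhanan and Borisagar \cite{AB}, in which one works with the edges of the tree. Anandavardhanan and Jana \cite{AJ} adapted Hendel's method to that model and found the invariants of a further quotient of $\ind\sigma/(T)$. Chitrao, Jana and Soneji \cite{CJS} treated the weights $r=0,q-1$. Both papers compute with the generators of $I(1)$ and the Witt polynomial. According to \cite[Section 2]{CJS}, a 2023 paper of Jana, which we have not consulted, uses the same model to extend Theorem \ref{thm:intro} to $1<r_j<p-1$ when $f>1$. Our proof covers that range without change (Remark \ref{rem:range}).

\subsection{Acknowledgment of borrowed ideas}
The basis is that of \cite{Sc} and \cite{H}, and the induction on the radius goes back to \cite{B}. Splitting $T$ into an outward and an inward part, and studying the resulting pieces under the upper unipotent subgroup, is a method used by Morra \cite{Mo1,Mo2}, Schraen \cite{Schr} and Wu \cite{Wu}. Our passage to functions imitates the usual realization of a principal series on the line. For unramified $F$, the operators $\partial_{0,j}$ below are, up to sign, the standard variables $Y_j$ of the Iwasawa algebra of $\OF$, and the identity for their $p$-th powers used in Lemma \ref{lem:e1} is well known (see \cite{Mo2,BHHMS}). The contribution of this article is the argument which combines these ingredients.

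\subsection{Notation and preliminaries}
We assume throughout that $2<r_j<p-3$ for all $j$. For an integer $0\le i\le q-1$ we denote its base $p$ digits by $i_0,\dots,i_{f-1}$, and write $i\preceq k$ if $i_j\le k_j$ for all $j$. We will use that $\binom{i}{p^j}\equiv i_j \pmod p$, and that $\sum_{\lambda\in\Fq^\times}\lambda^m$ is $-1$ if $q-1$ divides $m$ and is $0$ otherwise. In particular a polynomial of degree less than $q-1$ sums to zero over $\Fq$.

The space $V_\sigma$ of $\sigma$ has the basis $\{x^{r-i}y^i\}_{i\preceq r}$, and $K$ acts through $\mathrm{GL}_2(\Fq)$ by
\[
\left(\smat abcd v\right)(x,y)=(ad-bc)^\omega\, v(ax+cy,bx+dy).
\]
The space $\ind\sigma$ is spanned by symbols $g\otimes v$, linear in $v$, with $g\kappa\otimes v=g\otimes\kappa v$ for $\kappa\in KZ$, and $G$ acts by left multiplication. The matrices $g_{n,\mu}$ and $\beta g_{n,\mu}$, for $n\ge0$ and $\mu\in I_n$, represent the vertices $G/KZ$ of the tree. Hence
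\begin{equation}\label{eq:dec}
\ind\sigma=\bigoplus_{n\ge0}(S_n\oplus\beta S_n),\qquad\text{where } S_n=\bigoplus_{\mu\in I_n}g_{n,\mu}\otimes V_\sigma .
\end{equation}
We call $n$ the radius, and put $B_n=\bigoplus_{m=0}^n(S_m\oplus\beta S_m)$ and $B_{-1}=0$.

The group $I(1)$ consists of the matrices $\smat abcd\in K$ with $a\equiv d\equiv1$ and $c\equiv0$ modulo $\pi$. It contains $u(b)=\smat 1b01$ for all $b\in\OF$. We call $h\in\ind\sigma$ \emph{invariant} if its image in $\ind\sigma/(T)$ is fixed by $I(1)$. The element $\beta$ normalizes $I(1)$ and $\beta^2=\pi$ acts trivially, so $\beta$ preserves the set of invariant elements, as well as each $B_n$.

The Hecke operator of \cite[Section 3.1]{BL} is defined by
\[
T(g\otimes v)=\sum_{\kappa\in K/I}g\kappa\alpha\otimes(\kappa^{-1}v)(0,1)\,y^r .
\]
Put $w=\smat0110$. With the representatives $u([\lambda])w$ and $\Id$ of $K/I$, and the identity $u([\lambda])w\alpha=g_{1,[\lambda]}w$, this reads
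\begin{equation}\label{eq:T}
T(g\otimes v)=\sum_{\lambda\in\Fq}gg_{1,[\lambda]}\otimes v(1,-\lambda)\,x^r\ +\ g\alpha\otimes v(0,1)\,y^r .
\end{equation}

\section{The compact induction as functions on $\OF$}

\subsection{The actions of $I(1)$ and $T$}
We regard the digit $z_n$ as a function $\OF\to\fpbar$. Let $C_n$ be the ring of functions $\OF\to\fpbar$ which factor through $\OF/(\pi^n)$, that is, which depend only on $z_0,\dots,z_{n-1}$. Then $C_{n+1}=\bigoplus_{i=0}^{q-1}C_nz_n^i$, and coefficients and degrees in $z_n$ always refer to this decomposition. Put
\[
P_n=\bigoplus_{i\preceq r}C_nz_n^i,\qquad P_{-1}=0,
\]
so that $\fpbar=C_0\subset P_0\subset C_1\subset P_1\subset\cdots$.

Given $h\in S_n$ and $z\in\OF$, write the component of $h$ at the vertex $g_{n,z}KZ$ as $g_{n,z}\otimes v_z$, and set $\varphi(z)=v_z(1,0)$. If $z=\mu+\pi^nb$ with $\mu\in I_n$, then $g_{n,z}=g_{n,\mu}u(b)$, so $v_z=u(-b)v_\mu$ and
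\begin{equation}\label{eq:phi}
\varphi(z)=v_\mu(1,-z_n).
\end{equation}
Thus $h\mapsto\varphi$ is a linear bijection $S_n\to P_n$. We write $h=\el{\varphi}{n}$. For example,
\[
\Id\otimes x^r=\el{1}{0},\qquad s_n^k=\el{z_{n-1}^k}{n},\qquad t_n^l=-\el{z_n^{p^l}}{n}.
\]
We let $g=\smat abcd\in I(1)$ act on $\OF$ by $gz=(az+b)/(cz+d)$.

\begin{prop}\label{prop:model}
Let $n\geq 0$ and $\varphi=\sum_{i\preceq r}c_iz_n^i\in P_n$.
\begin{enumerate}
\item For $g\in I(1)$ we have $\varphi\circ g\in P_n$ and $g^{-1}\el{\varphi}{n}=\el{\varphi\circ g}{n}$. In particular $I(1)$ preserves every $S_n$ and $\beta S_n$.
\item We have $T\el{\varphi}{n}=\el{\varphi}{n+1}+D_n(c_r)$, where $D_0(c)=(-1)^rc\,\alpha\otimes y^r$ and
\[
D_n(c)=\Big\langle\sum_{\lambda\in\Fq}c(z_0,\dots,z_{n-2},\lambda)\,(z_{n-1}-\lambda)^r\Big\rangle_{n-1}\qquad(n\ge1,\ c\in C_n).
\]
\end{enumerate}
\end{prop}

\begin{proof}
(1) In the identity
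\[
g\,g_{n,z}=g_{n,gz}\mat{\det(g)/(cz+d)}{0}{\pi^nc}{cz+d}
\]
the last matrix is congruent to $\Id$ modulo $\pi$. Hence $g(g_{n,z}\otimes v)=g_{n,gz}\otimes v$ for all $z$ and $v$, which gives the claim.

(2) Apply \eqref{eq:T} to each $g_{n,\mu}\otimes v_\mu$. Since $g_{n,\mu}g_{1,[\lambda]}=g_{n+1,\mu+\pi^n[\lambda]}$, the sums over $\lambda$ give the element of $S_{n+1}$ whose function equals $v_\mu(1,-\lambda)$ on $\mu+\pi^n[\lambda]+\pi^{n+1}\OF$. By \eqref{eq:phi} this function is $\varphi$. The remaining terms are $(-1)^rc_r(\mu)\,g_{n,\mu}\alpha\otimes y^r$, which settles $n=0$. For $n\ge1$ write $\mu=\nu+\pi^{n-1}[\lambda]$ with $\nu\in I_{n-1}$. Then $g_{n,\mu}\alpha=\pi g_{n-1,\nu}u([\lambda])$, so $g_{n,\mu}\alpha\otimes y^r=g_{n-1,\nu}\otimes(\lambda x+y)^r$. Now use \eqref{eq:phi} again.
\end{proof}

\begin{cor}\label{cor:top}
For $n\ge0$ we have $\ImT\cap B_n=T(B_{n-1})$. Moreover, for $\varphi,\varphi'\in P_n$, the element $\el{\varphi}{n}+\beta\el{\varphi'}{n}$ lies in $\ImT+B_{n-1}$ if and only if $\varphi,\varphi'\in P_{n-1}$.
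\end{cor}

\begin{proof}
As $T$ commutes with $\beta$, it maps $\el{\psi}{m}+\beta\el{\psi'}{m}+B_{m-1}$ into $\el{\psi}{m+1}+\beta\el{\psi'}{m+1}+B_m$ for all $m\geq0$ and $\psi,\psi'\in P_m$. In particular it maps $B_m\setminus B_{m-1}$ into $B_{m+1}\setminus B_m$. Both assertions follow.
\end{proof}

\subsection{Tools for computing with digits}
For a function $\varphi$ on $\OF$ and $g\in I(1)$ put $\Delta_g\varphi=\varphi\circ g-\varphi$. For $b\in\OF$ we abbreviate $\Delta_{u(b)}$ to $\Delta_b$, so that $\Delta_b\varphi(z)=\varphi(z+b)-\varphi(z)$.

\begin{lem}\label{lem:carry}
Let $g\in I(1)$ and $n\ge0$. Then $\Delta_gz_n\in C_n$. If $e>1$, then $\Delta_gz_{n+1}\in C_{n+1}$ has degree at most $2$ in $z_n$.
\end{lem}

\begin{proof}
Fix $\mu\in I_n$ and let $z=\mu+\pi^n\xi$ with $\xi\in\OF$, so that $z_n=\xi_0$ and $z_{n+1}=\xi_1$. For $g=\smat abcd$ we have
\[
gz-g\mu=\pi^n\xi\cdot\frac{\det(g)}{(c\mu+d)(c\mu+d+c\pi^n\xi)} .
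\]
Since $g\in I(1)$, the fraction is congruent modulo $\pi^2$ to $1+\pi(A+A'\xi)$, with $A,A'\in\OF$ independent of $\xi$. Writing $g\mu=\nu+\pi^n\eta$ with $\nu\in I_n$, we get
\[
gz\equiv\nu+\pi^n\big(\eta+\xi+\pi(A\xi+A'\xi^2)\big)\pmod{\pi^{n+2}}.
\]
So $\Delta_gz_n$ is the constant $\eta_0$ on $\mu+\pi^n\OF$. The Teichm\"uller lift is additive modulo $p$, hence modulo $\pi^2$ if $e>1$. In that case $\Delta_gz_{n+1}=\eta_1+A_0z_n+A'_0z_n^2$ on $\mu+\pi^n\OF$.
\end{proof}

Since $z_n\circ g=z_n+\Delta_gz_n$, the binomial formula gives, for $0\le m\le p-2$,
\begin{equation}\label{eq:binom}
\Delta_g\big(z_n^{p^l(m+1)}\big)=\sum_{i=0}^{m}\binom{m+1}{i}(\Delta_gz_n)^{p^l(m+1-i)}\,z_n^{p^li}\ \in\ \bigoplus_{i=0}^mC_nz_n^{p^li}.
\end{equation}

Suitable combinations of the $\Delta_b$ act like partial derivatives. For $0\le j\le f-1$ put
\[
\partial_{n,j}=-\sum_{\lambda\in\Fq^\times}\lambda^{-p^j}\Delta_{\pi^n[\lambda]} .
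\]
For $c\in C_n$ and $0\le i\le q-1$ we have $\Delta_{\pi^n[\lambda]}(cz_n^i)=c\sum_{m=1}^i\binom im\lambda^mz_n^{i-m}$. Only $m=p^j$ survives the sum over $\lambda$, and therefore
\begin{equation}\label{eq:der}
\partial_{n,j}(cz_n^i)=i_j\,c\,z_n^{i-p^j},
\end{equation}
where the right hand side is read as $0$ if $i_j=0$.

\section{Determination of the $I(1)$-invariants}

\subsection{Invariant elements and their characters}
Let $n\ge1$, $\varphi\in P_n$ and $g\in I(1)$. Suppose that $\Delta_g\varphi\in P_{n-1}$, and let $c\in C_{n-1}$ be the coefficient of $z_{n-1}^r$ in $\Delta_g\varphi$. Then Proposition \ref{prop:model} gives
\begin{equation}\label{eq:test}
(g^{-1}-1)\el{\varphi}{n}=\el{\Delta_g\varphi}{n}\equiv-D_{n-1}(c)\pmod{\ImT}.
\end{equation}

\begin{prop}\label{prop:inv}
Let $n\ge1$ and $0\le l\le f-1$.
\begin{enumerate}
\item If $e>1$, then $t_n^l$ is invariant.
\item If $f>1$, or if $e>1$ and $n\ge2$, then $s_n^{p^l(r_l+1)}$ is invariant.
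\end{enumerate}
\end{prop}

\begin{proof}
(1) By Lemma \ref{lem:carry}, $\Delta_g(z_n^{p^l})=(\Delta_gz_n)^{p^l}$ involves $z_{n-1}$ only to the powers $0$, $p^l$ and $2p^l$. These are $\preceq r$ and different from $r$, so \eqref{eq:test} applies with $c=0$.

(2) By \eqref{eq:binom}, $\Delta_g(z_{n-1}^{p^l(r_l+1)})$ involves $z_{n-1}$ only to the powers $p^li$ with $i\le r_l$, so \eqref{eq:test} applies. If $f>1$, none of these powers is $r$, and $c=0$. If $f=1$, we obtain, for all $e$ and all $n\geq1$,
\begin{equation}\label{eq:defect}
(g^{-1}-1)s_n^{r+1}\equiv-(r+1)\,D_{n-1}(\Delta_gz_{n-1})\pmod{\ImT}.
\end{equation}
When $e>1$ and $n\ge2$, Lemma \ref{lem:carry} shows that the summand in the definition of $D_{n-1}(\Delta_gz_{n-1})$ has degree at most $r+2<p-1$ in $\lambda$. Its sum over $\mathbb F_p$ is therefore zero.
\end{proof}

\begin{lem}\label{lem:char}
For $a,d\in\Fq^\times$ put $\delta=\mathrm{diag}([a],[d])$ and $\chi_k(\delta)=(ad)^\omega a^{r-k}d^k$. The matrices $\delta$ act on $\Id\otimes x^r$, $s_n^k$ and $t_n^l$ by $\chi_0$, $\chi_k$ and $\chi_{p^l}$ respectively. If they act on $h$ by $\chi_k$, then they act on $\beta h$ by $\chi_{r-k}$.
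\end{lem}

\begin{proof}
We have $\delta g_{n,\mu}=g_{n,[a/d]\mu}\,\delta$, and multiplication by $[a/d]$ multiplies every digit by $a/d$. Conjugation by $\beta$ exchanges $a$ and $d$.
\end{proof}

\subsection{The basis of $(\ind\sigma/(T))^{I(1)}$}
Let $\mathcal B$ consist of $\Id\otimes x^r$, of $\alpha\otimes y^r=(-1)^\omega\beta(\Id\otimes x^r)$, and of the invariant elements of Proposition \ref{prop:inv} together with their translates by $\beta$. In each of the four cases this is the set listed in Theorem \ref{thm:intro}, which we can thus restate as follows.

\begin{thm}\label{thm:main}
The set $\mathcal B$ maps to a basis of $(\ind\sigma/(T))^{I(1)}$ consisting of $I$-eigenvectors.
\end{thm}

\begin{conc}\label{conc:end}
Every $G$-endomorphism of $\ind\sigma/(T)$ is a scalar.
\end{conc}

\begin{proof}
Modulo $q-1$ we have $r\not\equiv0$, and neither $p^l$ nor $p^l(r_l+1)$ is congruent to $0$ or $r$. By Lemma \ref{lem:char}, $\Id\otimes x^r$ is then the only element of $\mathcal B$ with character $\chi_0$. An endomorphism must multiply its image by a scalar, and this image generates the module.
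\end{proof}

Theorem \ref{thm:main} rests on three lemmas. The first produces both families of invariants.

\begin{lem}\label{lem:key}
Let $n\geq0$, $k\in\{0,r\}$ and $M=\bigoplus_{i\preceq k}C_nz_n^i$, so that $M$ is $C_n$ or $P_n$. If $\varphi\in C_{n+1}$ satisfies $\Delta_b\varphi\in M$ for all $b\in\OF$, then
\[
\varphi\equiv\sum_{l=0}^{f-1}a_lz_n^{p^l(k_l+1)}\pmod M\qquad\text{with constants }a_l\in\fpbar .
\]
\end{lem}

\begin{proof}
Suppose that $z_n^i$ occurs in $\varphi$ and that $i_l>k_l$ for some $l$. All the $\partial_{n,j}\varphi$ lie in $M$, so by \eqref{eq:der} we have $i-p^j\preceq k$ whenever $i_j\ne0$. This forces $i_j=0$ for $j\ne l$, and $i_l=k_l+1$. Thus $\varphi$ has the stated form with $a_l\in C_n$. The space $M$ is a $C_n$-module stable under translations, so \eqref{eq:binom} gives
\[
\Delta_b\varphi\equiv\sum_l(\Delta_ba_l)\,z_n^{p^l(k_l+1)}\pmod M .
\]
Hence $\Delta_ba_l=0$ for all $b$, and $a_l$ is constant.
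\end{proof}

The second lemma accounts for the absence of $\mathcal T_1$ when $F$ is unramified.

\begin{lem}\label{lem:e1}
Let $e=1$ and $n\ge1$. If $\varphi\in C_{n+1}$ satisfies $\Delta_b\varphi\in P_{n-1}$ for all $b\in\OF$, then $\varphi\in C_n$.
\end{lem}

\begin{proof}
We have $\partial_{n-1,j}\varphi\in P_{n-1}$. Since $r_j<p-1$, formula \eqref{eq:der} shows that $\partial_{n-1,j}^{\,p-1}$ kills $P_{n-1}$. So $\partial_{n-1,j}^{\,p}\varphi=0$. On the other hand, the operators $\Delta_b$ commute and satisfy $\Delta_b^p=\Delta_{pb}$, and $p=\epsilon\pi$ for a unit $\epsilon$. Therefore
\[
0=\partial_{n-1,j}^{\,p}\varphi=-\sum_{\lambda\in\Fq^\times}\lambda^{-p^{j+1}}\Delta_{\pi^n[\epsilon_0\lambda]}\varphi=\epsilon_0^{p^{j+1}}\partial_{n,j+1}\varphi ,
\]
where $j+1$ is taken modulo $f$. Thus every $\partial_{n,j}$ kills $\varphi$, and $\varphi\in C_n$ by \eqref{eq:der}.
\end{proof}

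The third lemma deals with the elements $s_n^{r+1}$ left out of Proposition \ref{prop:inv}. It is needed only for the cases of Breuil and Schein.

\begin{lem}\label{lem:f1}
Let $f=1$ and $n\geq1$, and suppose that $n=1$ or $e=1$. If $as_n^{r+1}+a'\beta s_n^{r+1}+h'$ is invariant, where $a,a'\in\fpbar$ and $h'\in B_{n-1}$, then $a=a'=0$.
\end{lem}

\begin{proof}
Since $\beta$ exchanges the roles of $a$ and $a'$, it is enough to show that $a=0$. Put $S_{-1}=\beta S_0$, so that $D_{n-1}$ always takes values in $S_{n-2}$, and let $\pr$ be the projection onto the summand $S_{n-2}$ of \eqref{eq:dec}. Let $g\in I(1)$. By \eqref{eq:defect}, applied to $g$ and to $g'=\beta^{-1}g\beta$, the element
\[
E=(g^{-1}-1)h'-(r+1)\big(aD_{n-1}(\Delta_gz_{n-1})+a'\beta D_{n-1}(\Delta_{g'}z_{n-1})\big)
\]
lies in $\ImT\cap B_{n-1}=T(B_{n-2})$. Its projection is
\begin{equation}\label{eq:pr}
\pr(E)=(g^{-1}-1)\pr(h')-(r+1)\,a\,D_{n-1}(\Delta_gz_{n-1}).
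\end{equation}

If $n=1$, then $E=0$. Take $g=u(1)$. It acts trivially on $S_{-1}=\alpha\otimes V_\sigma$, because $u(1)\alpha=\alpha u(\pi)$. So \eqref{eq:pr} gives $aD_0(1)=0$, and $a=0$.

If $n\ge2$ and $e=1$, take $g=u(\pi^{n-2})$. We read \eqref{eq:pr} in $P_{n-2}$ and compare the coefficients of $z_{n-2}^r$. By Proposition \ref{prop:model}(2), the only summand of $B_{n-2}$ whose image under $T$ has a component in $S_{n-2}$ is $S_{n-3}$, and this component is a function in $C_{n-2}$ (for $n=2$ it is a multiple of $\beta D_0(1)=\pm\el{1}{0}$). So $\pr(E)$ contributes nothing. Neither does $(g^{-1}-1)\pr(h')$, since $g$ fixes $z_0,\dots,z_{n-3}$ and adds $1$ to $z_{n-2}$, so that $\Delta_g$ lowers the degree in $z_{n-2}$. Finally, the coefficient of $z_{n-2}^r$ in $D_{n-1}(\Delta_gz_{n-1})$, evaluated at $0$, is the telescoping sum
\[
\sum_{i=0}^{p-1}(\Delta_gz_{n-1})(i\pi^{n-2})=z_{n-1}(p\pi^{n-2}).
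\]
This is non-zero because $p\pi^{n-2}$ has valuation $n-1$. Hence $a=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The element $\el{1}{0}$ is fixed by $I(1)$, so all elements of $\mathcal B$ are invariant. Their images are $I$-eigenvectors by Lemma \ref{lem:char}, as $I$ is generated by $I(1)$ and the matrices $\delta$.

For $n\ge1$ the $2f$ monomials $z_n^{p^l}$ and $z_{n-1}^{p^l(r_l+1)}$ are linearly independent modulo $P_{n-1}$, and $1\notin P_{-1}$. Applying Corollary \ref{cor:top} to the terms of largest radius in a linear relation, we see that $\mathcal B$ is linearly independent modulo $\ImT$.

We show by induction on $n$ that every invariant $h\in B_n$ lies in the span of $\mathcal B$ and $\ImT$. Write $h\equiv\el{\varphi}{n}+\beta\el{\varphi'}{n}$ modulo $B_{n-1}$. Corollary \ref{cor:top}, applied to $(u(-b)-1)h$ and to $(u(-b)-1)\beta h$, gives
\begin{equation}\label{eq:lead}
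\Delta_b\varphi,\ \Delta_b\varphi'\in P_{n-1}\qquad\text{for all }b\in\OF .
\end{equation}
If $n=0$, this says that $\varphi$ and $\varphi'$ are constant, so $h$ is a combination of $\Id\otimes x^r$ and $\alpha\otimes y^r$.

Let $n\ge1$. We may assume that $\varphi,\varphi'\in C_n$. If $e=1$, this holds by Lemma \ref{lem:e1}. If $e>1$, then since $P_{n-1}\subset C_n$, Lemma \ref{lem:key} with $k=0$ lets us arrange it by subtracting multiples of the elements $t_n^l,\beta t_n^l\in\mathcal B$. The new $h$ is invariant, so \eqref{eq:lead} still holds.

Now apply Lemma \ref{lem:key} with $k=r$ and with $n-1$ in place of $n$. Together with Corollary \ref{cor:top} it gives
\[
h\equiv\sum_{l=0}^{f-1}\Big(a_ls_n^{p^l(r_l+1)}+a'_l\beta s_n^{p^l(r_l+1)}\Big)+h'\pmod{\ImT}
\]
with $a_l,a_l'\in\fpbar$ and $h'\in B_{n-1}$. If $f>1$, or if $e>1$ and $n\ge2$, the sum is a combination of elements of $\mathcal B$. Otherwise it is zero by Lemma \ref{lem:f1}. In both cases $h'$ is invariant, and the induction hypothesis applies to it.
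\end{proof}

\begin{rem}\label{rem:range}
Beyond $0<r_j<p-1$, the proof of Theorem \ref{thm:main} uses the hypothesis on $\sigma$ only in Proposition \ref{prop:inv}, and only for $e>1$. There, part (1) needs $r_l\ge2$ and $r\ne2p^l$, and part (2) needs $r<p-3$ if $f=1$. The theorem therefore holds for $0<r_j<p-1$ when $e=1$, and for $1<r_j<p-1$ when $f>1$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AB} U. K. Anandavardhanan and G. H. Borisagar, Iwahori--Hecke model for supersingular representations of $\mathrm{GL}_2(\Qp)$,
\emph{J. Algebra} Vol 423, 1--27 (2015).

\bibitem{AJ} U. K. Anandavardhanan and A. Jana, Iwahori--Hecke model for mod $p$ representations of $\mathrm{GL}(2,F)$,
\emph{Pacific J. Math.} Vol 315, no. 2, 255--283 (2021).

\bibitem{BL} L. Barthel and R. Livn\'e, Irreducible modular representations of $\mathrm{GL}_2$ of a local field,
\emph{Duke Math. J.} Vol 75, no. 2, 261--292 (1994).

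\bibitem{B} C. Breuil, Sur quelques repr\'esentations modulaires et $p$-adiques de $\mathrm{GL}_2(\Qp)$ I,
\emph{Compositio Math.} Vol 138, 165--188 (2003).

\bibitem{BHHMS} C. Breuil, F. Herzig, Y. Hu, S. Morra and B. Schraen, Conjectures and results on modular representations of $\mathrm{GL}_n(K)$ for a $p$-adic field $K$,
arXiv:2102.06188 (2021).

\bibitem{CJS} A. Chitrao, A. Jana and A. Soneji, On the $I(1)$-invariants: Non-abelian Hecke algebra case,
arXiv:2604.20218 (2026).

\bibitem{H} Y. I. Hendel, On the universal mod $p$ supersingular quotients for $\mathrm{GL}_2(F)$ over $\fpbar$ for a general $F/\Qp$,
\emph{J. Algebra} Vol 519, 1--38 (2019); arXiv:1506.08050.

\bibitem{Mo1} S. Morra, On some representations of the Iwahori subgroup,
\emph{J. Number Theory} Vol 132, no. 5 (2012).

\bibitem{Mo2} S. Morra, Iwasawa modules and $p$-modular representations of $\mathrm{GL}_2$,
\emph{Israel J. Math.} Vol 219, 1--70 (2017).

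\bibitem{Sc} M. Schein, On the universal supersingular mod $p$ representations of $\mathrm{GL}_2(F)$,
\emph{J. Number Theory} Vol 141, 242--277 (2014).

\bibitem{Schr} B. Schraen, Sur la pr\'esentation des repr\'esentations supersinguli\`eres de $\mathrm{GL}_2(F)$,
\emph{J. Reine Angew. Math.} Vol 704, 187--208 (2015).

\bibitem{Wu} Z. Wu, A note on presentations of supersingular representations of $\mathrm{GL}_2(F)$,
\emph{Manuscripta Math.} (2021); arXiv:1911.12030.

\end{thebibliography}

\end{document}
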